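# A short proof of Yang's theorem on chain classes accumulated by sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Yang proved that, for a $C^1$-generic diffeomorphism far from homoclinic tangencies, a non-trivial chain recurrence class accumulated by sources is the homoclinic class of a point of index one, and is a Hausdorff limit of sources. We give a short proof. It replaces Liao's selecting lemma and Crovisier's central models by an elementary study of the return map on a curve through each source. The proof also shows that there are only finitely many such classes.

## 1. Introduction

Let $M$ be a closed Riemannian manifold of dimension $m\ge2$. Let $\mathrm{HT}\subset\mathrm{Diff}^1(M)$ be the set of diffeomorphisms with a homoclinic tangency. The *index* of a hyperbolic periodic orbit is its stable dimension. *Sources* and *sinks* are the hyperbolic periodic orbits of index $0$ and $m$.

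A compact set is an *index 0 fundamental limit* of $f$ if it is the Hausdorff limit of sources of diffeomorphisms $g_n\to f$. The union of these sets is denoted $P_0^*(f)$. Equivalently, $P_0^*(f)$ consists of the limits of index 0 periodic points of diffeomorphisms $g_n\to f$. A chain recurrence class is *non-trivial* if it is infinite.

**Theorem 1.** *There is a residual set $\mathcal R\subset \mathrm{Diff}^1(M)\setminus\overline{\mathrm{HT}}$ with the following property. If $f\in\mathcal R$ and $C$ is a non-trivial chain recurrence class meeting $P_0^*(f)$, then:*

*(a) $C$ is the homoclinic class of a periodic point of index $1$;*

*(b) $C$ is an index 0 fundamental limit, and indeed a Hausdorff limit of sources of $f$.*

*Moreover, $f$ has only finitely many such classes.*

### Previous work

Statements (a) and (b) are the main theorem of Yang [Y]. His proof extracts a minimal fundamental limit and analyses it with Liao's selecting lemma, a lemma of Gan, and transitions. This leaves the case of a partially hyperbolic minimal set. That case is treated with Crovisier's central models [C1] and a further case analysis.

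Crovisier [C2] developed the selecting lemma and central model method systematically. Crovisier, Sambarino and D. Yang [CSY] extended it to describe all chain classes of generic diffeomorphisms far from tangencies. Statements (a) and (b) follow from their Theorem 1.1, the remarks after it, and their corollary on index completeness. These are the proofs I know, and each uses both the selecting lemma and central models.

Pujals conjectured that generic diffeomorphisms far from tangencies have finitely many sinks and sources (see [Y]). I recall that Crovisier, Pujals and Sambarino announced results on extremal bundles implying this. I know of no published proof, and nothing of that kind is used here.

### What is new

The main contribution is a direct proof of the following statement. The proof involves no perturbation, and the bundle $E$ is not assumed to be uniformly contracted.

**Theorem 2.** *Let $f$ be a $C^1$ diffeomorphism whose periodic points are all hyperbolic and are dense in the chain recurrent set. Let $\mathcal S$ be a family of sinks. Suppose that the closure $L$ of their union has a dominated splitting $E\oplus F$ with $\dim F=1$. Call a chain class* accumulated *if it contains the Hausdorff limit of a sequence of distinct members of $\mathcal S$.*

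*Then, for every $\delta>0$, each accumulated class contains a periodic point of index $m-1$ whose positive Lyapunov exponent is at most $\delta$. There are only finitely many accumulated classes.*

We show that each sink lies on a periodic arc. Along a convergent sequence of sinks these arcs shrink to a point, while their endpoints are saddles with unstable branches of uniform length. This forces one of the saddles into the limiting class.

The argument uses no selecting lemma, central model, minimal set or ergodic closing lemma. It does not use the theorem that chain transitive sets are generically Hausdorff limits of periodic orbits. The finiteness statement is a by-product, which I have not seen in the published literature.

Several ideas come from earlier work. That a curve with short iterates forces contraction along $E$ is due to Pujals and Sambarino [PS]. Periodic central segments appear in [BGW] and [Y]. Lemma 4 is an elementary substitute for Crovisier's dichotomy between chain recurrent central segments and trapping strips [C1].

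## 2. Standard facts

Write $y\leadsto z$ if, for every $\alpha>0$, an $\alpha$-pseudo-orbit of positive length goes from $y$ to $z$. This relation is transitive and closed. If $q$ is periodic and $y\in W^u(q)$, then $q\leadsto y$. If $z$ is chain recurrent and $d(f^jy,f^jz)\to0$ as $j\to+\infty$, then $y\leadsto z$. A Hausdorff limit of periodic orbits lies in a single chain class.

An invariant splitting $E\oplus F$ is *$N$-dominated* if $\|Df^Nu\|\le\frac12\|Df^Nv\|$ for all unit vectors $u\in E_z$, $v\in F_z$. When the dimensions are constant, it extends to the closure of its domain, and then to the maximal invariant set of a small compact neighbourhood [BDV, Appendix B].

Besides the shadowing lemma for hyperbolic sets, we quote four results. Theorem 2 uses only the first.

**Plaque families** [HPS, Theorem 5.5]. Let $\Lambda$ be a compact invariant set with a dominated splitting $E\oplus F$. There are compact $C^1$ embedded discs $D(z)$ and $W(z)$, centred at $z\in\Lambda$ and tangent there to $E_z$ and $F_z$ respectively, which vary continuously with $z$ in the $C^1$ topology. Write $D_s(z)$ and $W_s(z)$ for their closed intrinsic balls of radius $s$ about $z$. For all small $s$ and all $z\in\Lambda$,
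$$f(D_s(z))\subset D(fz),\qquad f(W_s(z))\subset W(fz).$$

**Generic properties** (Kupka–Smale, Pugh, Bonatti–Crovisier; see [BC]). For $f$ in a residual subset of $\mathrm{Diff}^1(M)$, the periodic points are hyperbolic and dense in the chain recurrent set. The chain class of each periodic point is its homoclinic class.

**Wen's theorem** ([W1], [W2, Lemmas 3.3 and 3.4]; see [C2, Corollary 1.1] for this formulation). If $f\notin\overline{\mathrm{HT}}$, there are integers $N,\nu\ge1$ and constants $\delta_0,c_0>0$, $\lambda>1$ with the following property. Over a periodic orbit of period $\tau$, write $TM=E^s\oplus E^c\oplus E^u$ according to whether the Lyapunov exponents lie below, in, or above $[-\delta_0,\delta_0]$. Then $\dim E^c\le1$, the splitting is $N$-dominated, and at every point $z$ of the orbit
$$\prod_{i=0}^{\lfloor\tau/\nu\rfloor-1}\|Df^\nu|E^s(f^{i\nu}z)\|\le c_0\lambda^{-\tau}.$$

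**Franks' lemma** [F]. For each $C^1$ neighbourhood $\mathcal U$ of $f$ there is $\alpha>0$ with the following property. Every $\alpha$-perturbation of the derivatives of $f$ along a periodic orbit is realized by some $g\in\mathcal U$ that agrees with $f$ on the orbit.

We also use the following observation twice.

**Cyclic lemma.** *If a function has non-positive sum over a periodic orbit, then at some point of the orbit all its forward Birkhoff sums are non-positive.*

Indeed, start anywhere, and move forward to a time $j\ge0$ at which the Birkhoff sum is largest.

## 3. Proof of Theorem 2

### 3.1. Setting

Choose a compact neighbourhood $U$ of $L$ whose maximal invariant set $\Lambda$ carries an $N$-dominated extension of $E\oplus F$. Fix plaque families on $\Lambda$. For $z\in\Lambda$ put
$$\varphi(z)=\log\|Df|F_z\|,\qquad \varphi_j(z)=\sum_{i=0}^{j-1}\varphi(f^iz)=\log\|Df^j|F_z\|.$$
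Decreasing $\delta$, we may assume that $\theta:=\frac23e^{2N\delta}<1$.

An *arm* at $z$ is a compact subarc $\gamma$ of the curve $W(z)$ with $z$ as an endpoint. It may be a single point. Its length is denoted $|\gamma|$. A non-degenerate arm is determined by its length and its *direction*, a unit vector of $F_z$, and it depends continuously on them. Two arms with the same direction are nested.

By compactness and local invariance, we can fix $\varepsilon>0$ so small that arms of length $\varepsilon$ exist in every direction and the following hold.

- **(E1)** The closed $2\varepsilon$-neighbourhood of $L$ lies in $U$. If $z,z'\in\Lambda$ and $d(z,z')\le2\varepsilon$, then $|\varphi(z)-\varphi(z')|\le\delta$.
- **(E2)** If $\gamma$ is an arm at $z$ whose endpoints are at distance at most $5\varepsilon$, then $f\gamma$ is an arm at $fz$.
- **(E3)** If $\gamma$ is an arm at $z$ and $|\gamma|\le\varepsilon$, then $|f\gamma|\ge e^{\varphi(z)-\delta}|\gamma|$.

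Call $z\in\Lambda$ *good* if $\varphi_j(z)\le2\delta j$ for all $j\ge0$. Good points have stable discs of uniform size, by the usual argument. Domination gives $\|Df^N|E_z\|\le\frac12e^{\varphi_N(z)}$. So for all small $s$ and all $z\in\Lambda$,
$$f^N(D_s(z))\subset D_{s'}(f^Nz),\qquad s'=\tfrac23e^{\varphi_N(z)}s.$$
If $z$ is good and $\rho$ is small, induction shows that $f^{kN}(D_\rho(z))$ lies in the plaque at $f^{kN}z$ of radius $(2/3)^ke^{\varphi_{kN}(z)}\rho\le\theta^k\rho$.

Fix $\rho$ small enough, and from now on write $D(z)$ for $D_\rho(z)$. Then, for $z$ good and $y\in D(z)$,
$$d(f^jy,f^jz)\le\varepsilon\ \text{ for all } j\ge0,\qquad d(f^jy,f^jz)\to0. \tag{1}$$

Continuity of the plaques and transversality of $E$ and $F$ give two more facts.

- **(T1)** For each $s>0$ there is $\kappa(s)>0$ such that $D(z)$ meets $W_s(z')$ whenever $z,z'\in\Lambda$ and $d(z,z')<\kappa(s)$.
- **(T2)** Let $\gamma$ be a non-degenerate arm at $w$. Near $w$ there are $C^1$ coordinates $(\xi,t)\in\mathbb R^{m-1}\times\mathbb R$ in which $D(w)$ is $\{t=0\}$ and $\gamma$ is $\{\xi=0,\ t\ge0\}$. For $z\in\Lambda$ near $w$, the disc $D(z)$ contains a graph $t=u_z(\xi)$ through $z$, defined over a fixed open ball $\Delta\ni0$. The function $u_z(\xi)$ is continuous in $(z,\xi)$, and $u_w=0$.

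### 3.2. Periodic points that stay together

For $w\in L$ let
$$B(w)=\{z\in M:\ d(f^jz,f^jw)\le2\varepsilon\ \text{ for all } j\ge0\}.$$

**Lemma 3.** *Suppose $w\in L$ and $\varphi_j(w)\le\delta j$ for all $j\ge0$. Then every point of $B(w)\cap\Lambda$ is good. The periodic points in $B(w)$ belong to $\Lambda$, and there are finitely many of them.*

*Proof.* Everything except finiteness follows from (E1). Suppose $B(w)$ contains infinitely many periodic points. By compactness, one of them, $r$, is within $\kappa(\varepsilon)$ of infinitely many others. Let $T$ be twice the period of $r$, so that $Df^T$ preserves the orientation of $F_r$.

Let $r'$ be one of these other points. By (T1) there is $y\in D(r')\cap W(r)$. By (1), $d(f^jy,f^jr)\le\varepsilon+4\varepsilon$ for all $j\ge0$. Let $\gamma$ be the arm from $r$ to $y$. By (E2), all its forward iterates are arms.

The arms $\gamma$ and $f^T\gamma$ are nested, so the sequence $f^{kT}\gamma\subset W(r)$ is monotone. Hence $f^{kT}y$ converges to a fixed point of $f^T$. Since $d(f^{kT}y,f^{kT}r')\to0$ and $r'$ is periodic, this fixed point is $r'$.

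Thus $f^T$ has infinitely many fixed points. This is impossible, because they are all hyperbolic and $M$ is compact. ∎

### 3.3. Return maps have uniform size

By the cyclic lemma, we can choose on each sink of $\mathcal S$ a point $p$ such that
$$\varphi_j(p)\le0\quad\text{for all } j\ge0. \tag{2}$$
Let $P$ be the set of chosen points. Inequality (2) also holds on $\overline P$.

Let $p\in P$, let $T$ be twice its period, and let $v\in F_p$ be a unit vector. Define $I(v)$ to be the longest arm with direction $v$ such that
$$|f^jI(v)|\le\varepsilon\quad\text{for }0\le j\le T,$$
and put $J(v)=f^TI(v)$. By (E2) these iterates are arms, and $J(v)$ has direction $v$. By maximality, $|f^kI(v)|=\varepsilon$ for some $k\in[0,T]$.

**Lemma 4.** *There is $\eta>0$ such that $\max(|I(v)|,|J(v)|)\ge\eta$ for all $p\in P$ and all unit vectors $v\in F_p$.*

*Proof.* Otherwise there are such arms $I_n$ at points $p_n\in P$, and times $0\le k_n\le T_n$, with
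$$|I_n|\to0,\qquad |f^{k_n}I_n|=\varepsilon,\qquad |f^{T_n}I_n|\to0.$$
Since $f$ and $f^{-1}$ are Lipschitz, both $k_n$ and $T_n-k_n$ tend to infinity. After passing to a subsequence, $f^{k_n}I_n$ converges to an arm $\gamma$ of length $\varepsilon$ at some $w\in L$. Then $|f^j\gamma|\le\varepsilon$ for every $j\in\mathbb Z$. In particular, $\gamma\subset\Lambda\cap B(w)$.

*Every $z\in\gamma$ is chain recurrent.* Write $z=\lim f^{k_n}y_n$ with $y_n\in I_n$. Both $I_n$ and $f^{T_n}I_n$ contain $p_n$, so $d(y_n,f^{T_n}y_n)\to0$. This gives periodic pseudo-orbits through $z$ with arbitrarily small jumps.

*Lemma 3 applies to $w$.* Indeed, (E3) gives
$$\varepsilon\ge|f^j\gamma|\ge e^{\varphi_j(w)-\delta j}\,\varepsilon\qquad(j\ge0).$$
So every $z\in\gamma$ is good, and (1) gives $D(z)\subset B(w)$.

Take the coordinates (T2), and write $z_t=(0,t)\in\gamma$. For a small $t_0>0$, consider the open set
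$$V=\{(\xi,s):\ \xi\in\Delta,\ 0<s<u_{z_{t_0}}(\xi)\}.$$
By the intermediate value theorem applied to $t\mapsto u_{z_t}(\xi)$, each point of $V$ lies on some $D(z_t)$. Hence $V\subset B(w)$.

But $V$ contains the arc $\{z_t:0<t<t_0\}$ of chain recurrent points. Periodic points are dense in the chain recurrent set, so $V$ contains infinitely many of them. This contradicts Lemma 3. ∎

The arms $I(v)$ and $J(v)$ are nested. Define an arm $A(v)\subset I(v)$ as follows.

1. If $J(v)\subset I(v)$, put $A(v)=I(v)$. Then $|A(v)|\ge\eta$.
2. Otherwise $|J(v)|\ge\eta$, and $f^{-T}$ maps $J(v)$ into itself. Put $A(v)=\bigcap_{k\ge0}f^{-kT}J(v)$. This arm is $f^T$-invariant, so it goes from $p$ to a fixed point $q(v)$ of $f^T$. The arcs $f^{-kT}(J(v)\setminus A(v))$ shrink to $q(v)$, so
$$J(v)\setminus A(v)\subset W^u(q(v)).$$

In both cases $f^TA(v)\subset A(v)\subset I(v)$. Therefore
$$|f^jA(v)|\le\varepsilon\quad\text{for all }j\ge0. \tag{3}$$

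### 3.4. The arms $A(v)$ shrink

**Lemma 5.** *Let $p_n\in P$ be distinct points converging to $x$, and let $v_n\in F_{p_n}$ be unit vectors. Then $A(v_n)\cap D(x)=\emptyset$ for large $n$, and $|A(v_n)|\to0$.*

*Proof.* By (2) and Lemma 3, $p_n\notin B(x)$ for large $n$. Put $Y_n=D(p_n)\cup A(v_n)$. By (1) and (3), each $y\in Y_n$ satisfies $d(f^jy,f^jp_n)\le\varepsilon$ for all $j\ge0$. So, for large $n$, no $y\in Y_n$ satisfies $d(f^jy,f^jx)\le\varepsilon$ for all $j\ge0$. In particular, $Y_n$ misses $D(x)$.

Suppose that $|A(v_n)|\not\to0$. After passing to a subsequence, $A(v_n)$ converges to a non-degenerate arm $\gamma$ at $x$. By (3), the forward iterates of $\gamma$ have length at most $\varepsilon$. So $Y_n$ also misses $\gamma$.

Use the coordinates (T2) for $\gamma$, and take $n$ large. Since $D(p_n)$ misses $D(x)$, the function $u_{p_n}$ does not vanish, and so has constant sign.

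- If it is positive, $D(p_n)$ meets $\gamma$ at $(0,u_{p_n}(0))$.
- If it is negative, $p_n$ lies in $\{t<0\}$. Since $A(v_n)\to\gamma$, an initial piece of $A(v_n)$ of fixed small length stays in the chart and ends in $\{t>0\}$. So $A(v_n)$ meets $D(x)$.

Both are contradictions. ∎

### 3.5. Conclusion

Let $C$ be an accumulated class. Choose distinct $p_n\in P$ converging to a point $x\in C$, which is good by (2). Let $\pm v_n$ be the two unit vectors of $F_{p_n}$, and put $A_n=A(v_n)\cup A(-v_n)$.

By Lemma 5, $A_n$ shrinks to $x$. So for large $n$ both $A(v_n)$ and $A(-v_n)$ are given by case 2 of the definition. With $q_n^\pm=q(\pm v_n)$, we obtain
$$W_\eta(p_n)\setminus A_n\subset W^u(q_n^+)\cup W^u(q_n^-),\qquad q_n^\pm\to x. \tag{4}$$
The periodic points $q_n^\pm$ lie in $B(p_n)$ by (3), so they are good by Lemma 3.

*Chains starting at $x$.* Each $y\in W_\eta(x)\setminus\{x\}$ is a limit of points of $W_\eta(p_n)\setminus A_n$. Since $\leadsto$ is closed, (4) gives $x\leadsto y$. This also holds for $y=x$. If $d(z,x)<\kappa(\eta)$, then $D(z)$ contains a point $y\in W_\eta(x)$ by (T1). Using (1), we conclude that
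$$x\leadsto z\quad\text{for every good chain recurrent } z \text{ with } d(z,x)<\kappa(\eta). \tag{5}$$
In particular, $x\leadsto q_n^+$ and $x\leadsto q_n^-$ for large $n$.

*Chains ending at $x$.* For large $n$, the disc $D(x)$ meets $W_\eta(p_n)$ at a point $y$. By Lemma 5, $y\notin A_n$. By (4), $y\in W^u(q)\setminus\{q\}$ for one of the two points $q=q_n^\pm$. Thus $q\leadsto y\leadsto x$, and so $q\in C$.

Since $q$ is good, domination gives $\|Df^{kN}|E_q\|\le\theta^k$. Since $q$ is hyperbolic and $W^u(q)\ne\{q\}$, its index is exactly $m-1$. Finally, $q\in B(p_n)$, so (E1) and (2) give $\varphi_j(q)\le\delta j$. Hence the positive exponent of $q$ is at most $\delta$.

*Finiteness.* Choose such a point $x$ in each accumulated class. The constant $\eta$ does not depend on the class. If two chosen points $x,x'$ satisfy $d(x,x')<\kappa(\eta)$, then (5) gives $x\leadsto x'\leadsto x$, so their classes coincide. By compactness there are finitely many accumulated classes. This proves Theorem 2. ∎

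## 4. Proof of Theorem 1

**The residual set.** Let $\Sigma(f)$ be the closure of the set of sources of $f$ in the compact space of compact subsets of $M$. Sources persist under perturbation, so $f\mapsto\Sigma(f)$ is lower semicontinuous. It is therefore continuous at each point of a residual set. At a continuity point $f$, every index 0 fundamental limit is a Hausdorff limit of sources of $f$.

Let $\mathcal R$ consist of the continuity points outside $\overline{\mathrm{HT}}$ that have the generic properties of Section 2. Fix $f\in\mathcal R$ and put $h=f^{-1}$. Then $h\notin\overline{\mathrm{HT}}$, and $h$ has the same chain classes and homoclinic classes as $f$. The sinks of $h$ are the sources of $f$.

**Domination.** Apply Wen's theorem to $h$. Let $\mathcal S$ be the family of sinks of $h$ with $\dim E^c=1$. The $N$-dominated splitting $E^s\oplus E^c$ extends to the closure of their union. So Theorem 2 applies to $h$ and $\mathcal S$.

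Only finitely many sinks lie outside $\mathcal S$, by the following argument of Pliss [P]. On such a sink, $E^s=TM$. Put $\psi=\log\|Dh^\nu\|$ and $c=\frac\nu2\log\lambda$. Take logarithms in Wen's inequality and average over the orbit. If the period is large, the mean of $\psi$ is at most $-c$. The same then holds on some $h^\nu$-orbit inside the sink. The cyclic lemma, applied to $\psi+c$, gives a point $p$ of the sink with
$$\prod_{i=0}^{k-1}\|Dh^\nu(h^{i\nu}p)\|\le e^{-ck}\quad\text{for all }k\ge1.$$
By uniform continuity of $\psi$, the basin of the sink contains a ball about $p$ of radius independent of the sink. Basins are disjoint, so there are finitely many such sinks. There are also only finitely many sinks of bounded period.

**Proof of (a) and of finiteness.** Let $C$ be a non-trivial class meeting $P_0^*(f)$. It meets an index 0 fundamental limit $K$, which is a Hausdorff limit of sinks of $h$. Hence $K\subset C$.

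A sink is a whole chain class and $C$ is infinite, so $K$ is not a sink. The sinks converging to $K$ can therefore be taken distinct and in $\mathcal S$. Thus $C$ is an accumulated class.

By Theorem 2 there are finitely many such classes. Moreover, for each $\delta>0$, the class $C$ contains a periodic point $q$ of index $m-1$ for $h$, with positive exponent at most $\delta$. This point has index $1$ for $f$. By the generic properties, $C$ is its homoclinic class.

**Proof of (b).** Fix $\delta>0$ and take $q$ as above. Choose finitely many transverse homoclinic orbits of the orbit of $q$ whose union $\Theta$ with that orbit is $\delta$-dense in $C$. Then $\Theta\subset C$ is a compact hyperbolic set of $h$ with one-dimensional unstable bundle. The maximal invariant set in a small compact neighbourhood of $\Theta$ is also hyperbolic, with a continuous one-dimensional unstable bundle $E^u$.

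Consider a periodic pseudo-orbit in $\Theta$ that follows a long segment of each chosen homoclinic orbit, and then goes $k$ times around the orbit of $q$. Taking the segments long makes the jumps as small as we wish. Taking $k$ large afterwards makes the proportion of time spent on the orbit of $q$ as close to $1$ as we wish. The shadowing lemma therefore gives a periodic orbit $Q$ with
$$d_H(Q,C)\le2\delta,\qquad \frac1{\#Q}\sum_{z\in Q}\log\|Dh|E^u_z\|<2\delta.$$
So every Lyapunov exponent of $Q$ is less than $2\delta$.

Replace $Dh$ along $Q$ by $e^{-2\delta}Dh$. This makes all the exponents negative. By Franks' lemma, for small $\delta$ the orbit $Q$ is a sink of a diffeomorphism $h_\delta$, with $h_\delta\to h$ as $\delta\to0$.

Thus $C$ is a Hausdorff limit of sources of the diffeomorphisms $h_\delta^{-1}\to f$; that is, $C$ is an index 0 fundamental limit. By the choice of $\mathcal R$, it is a Hausdorff limit of sources of $f$ itself. ∎
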